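\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\newtheorem*{thc}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hp}{\tfrac{\pi}{2}}

\begin{document}

\title[Harmonic self-maps of spheres]{A short construction of infinite families of harmonic self-maps of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Siffert's theorem that each sphere $\Sph^n$, $n\geq5$, has equivariant harmonic self-maps of every nodal number. We shoot from the opposite singular orbit, between two explicit solutions, so that neither a blow-up analysis nor an induction is needed. The resulting maps have Brouwer degree $1$, and the construction also covers $\Sph^4$.
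\end{abstract}

\maketitle

\section{Introduction}
Harmonic maps are the critical points of the energy $\int\lvert d\psi\rvert^2$. For positive integers $m_0,m_1$ we consider the $\SO(m_0+1)\times\SO(m_1+1)$-equivariant self-maps
$$\psi_r(y_0\sin t,\,y_1\cos t)=(y_0\sin r(t),\,y_1\cos r(t)),\qquad y_i\in\Sph^{m_i},\quad 0\leq t\leq\hp,$$
of the round sphere $\Sph^{m_0+m_1+1}$. For these maps the harmonic map equation becomes the \emph{$(m_0,m_1)$-ODE}
$$\ddot r+(m_0\cot t-m_1\tan t)\,\dot r=\Bigl(\frac{m_0}{\sin^2t}-\frac{m_1}{\cos^2t}\Bigr)\sin r\cos r,\qquad 0<t<\hp,$$
see \cite{ps,smith}. The \emph{$(m_0,m_1)$-BVP} asks for a solution with limits $r(0)=0$ and $r(\hp)=(2\ell+1)\hp$, $\ell\in\Z$. A \emph{node} of $r$ is a point of $(0,\hp)$ at which $r=\hp$, and the \emph{nodal number} is the number of nodes.

\medskip
\paragraph{The cases $2\leq m_0\leq5$}
Our purpose is to give a simple proof of the main result of Siffert \cite[Theorem A]{si}. We obtain it in the following slightly stronger form.

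\begin{tha}
Let $2\leq m_0\leq5$ and $m_1\geq1$. Every integer $k\geq0$ is the nodal number of a solution $r$ of the $(m_0,m_1)$-BVP which satisfies $r(\hp)=\hp$ and $0<r<\pi$ on $(0,\hp)$.
\end{tha}

The statement in \cite{si} assumes $m_0\leq m_1$ and does not contain the last two properties. Since $r(\hp)=\hp$, linear interpolation between $r$ and $t$ deforms $\psi_r$ into the identity. Taking $m_0=2$, we thus get infinitely many harmonic self-maps of degree $1$ of each sphere $\Sph^n$, $n\geq4$.

Because $0<r<\pi$, a reflection immediately gives a second family. For $m_0=m_1$ this is \cite[Theorem B]{si}.

\begin{thb}
For $m_0\geq1$ and $2\leq m_1\leq5$ the $(m_0,m_1)$-BVP has infinitely many solutions without nodes.
\end{thb}

\paragraph{Brouwer degree}
Siffert also bounds the degree of arbitrary solutions \cite[Theorem E]{si}. Our construction does not need this bound, but one of our lemmas yields it in a few lines.

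\begin{thc}
If $m_0,m_1\geq2$ and $r$ solves the $(m_0,m_1)$-BVP, then $\deg\psi_r\in\{\pm1,\pm3\}$.
\end{thc}

Section~\ref{previous} compares our argument with earlier work, and Section~\ref{prelim} contains the preliminaries. Theorems A and B are proved in Section~\ref{main}, Theorem C in Section~\ref{degree}.

\section{Previous results}\label{previous}

\subsection{Harmonic maps between spheres}
The $(m_0,m_1)$-ODE is a case of Smith's equation for harmonic joins \cite{smith}. For the action of $\SO(m+1)$ on $\Sph^{m+1}$, $2\leq m\leq5$, infinite families were found by Bizo\'n \cite{bi} and by Bizo\'n and Chmaj \cite{bc}. A reflection symmetry of the domain allows them to shoot from a regular point. They use small initial data and follow each solution until it leaves a strip of height $\pi$. Branding and Siffert \cite{bs} carried this method over to ellipsoids, and Corlette and Wald \cite{cw} obtained the families by Morse theory.

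\subsection{What is known?}
The only earlier proof of \cite[Theorem A]{si} that we know of is the original one. It shoots from $t=0$ and lets the initial velocity tend to infinity. That this produces arbitrarily many nodes is taken from Gastel's blow-up analysis \cite{ga}. A chain of estimates describes the possible behavior of a solution as $t\to\hp$, and the solutions are then constructed inductively. Their value at $\hp$ is not controlled by the construction, so the degree and the second family require separate arguments.

We shoot from $t=\hp$ instead, through a compact family which joins the solutions $r\equiv\hp$ and $r=t$. Many nodes then arise by ordinary continuous dependence, and $r(\hp)$ is known from the start. The behavior at the other end is controlled by a single differential inequality, Lemma~\ref{escape}.

Apart from this choice of family and this inequality, the ingredients are borrowed. The variable $x$, the Lyapunov function $V$, the reflection, and the division into three intervals in Section~\ref{degree} are used in \cite{si}. Counting the nodes of solutions with small data up to their exit from a strip is the idea of \cite{bi,bc}, which Bizo\'n attributes to Smoller, Wasserman and Yau. Lemmas~\ref{osc} and~\ref{limit} have counterparts in \cite{bi,bs}. Finding solutions at the parameters where the number of zeros jumps by one is a classical device, see for example \cite{mtw}. No result of these papers is used below.

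\section{Preliminaries}\label{prelim}

\subsection{The variable $x$}
Put $x=\log\tan t$ and write $'$ for $d/dx$. From now on $t$ denotes the function $\arctan e^x$, so that $t'=\sin t\cos t$. The $(m_0,m_1)$-ODE reads
\begin{equation}\label{ode}
r''+a\,r'=b\sin r\cos r,
\end{equation}
where
$$a=(m_0-1)\cos^2t-(m_1-1)\sin^2t,\qquad b=m_0\cos^2t-m_1\sin^2t.$$
The functions $a$ and $b$ are bounded and non-increasing, and tend to $m_0-1$ and $m_0$ as $x\to-\infty$. All solutions of \eqref{ode} exist on $\R$ and depend continuously on their initial values.

The function $t$ and the constants in $\hp\Z$ are solutions. By uniqueness, a non-constant solution has $r'\neq0$ wherever $r\in\hp\Z$. If $r$ is a solution, then $\pi-r$ is a solution with the same nodes, and for $\ell\in\Z$ the reflected function
\begin{equation}\label{reflect}
\tilde r(x)=(2\ell+1)\hp-r(-x)
\end{equation}
solves the $(m_1,m_0)$-ODE.

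\subsection{Initial value problem}
We use the stable manifold theorem \cite[Section 9.2]{te}: \emph{through a hyperbolic zero $e$ of a smooth vector field passes a smooth submanifold whose tangent space at $e$ is the stable subspace of the linearization, to which the field is tangent, and which contains a final segment of every trajectory converging to $e$.}

\begin{lemma}\label{family}
There are $x_1\in\R$ and solutions $r_v$ of \eqref{ode}, $0\leq v\leq1$, such that $r_v(x)$ and $r_v'(x)$ are continuous in $(v,x)$, $r_0\equiv\hp$, $r_1=t$, and
$$t\leq r_v<\hp\quad\text{on }[x_1,\infty)\text{ for all }v>0.$$
In particular, $r_v(x)\to\hp$ as $x\to\infty$.
\end{lemma}

\begin{proof}
Write \eqref{ode} as the autonomous system
$$(t,r,p)'=(\sin t\cos t,\ p,\ b\sin r\cos r-ap).$$
Its linearization at $(\hp,\hp,0)$ is $(\tau,\varphi,p)\mapsto(-\tau,\,p,\,m_1\varphi+(m_1-1)p)$, with eigenvalues $-1,-1,m_1$ and stable subspace $\{p=-\varphi\}$. So the stable manifold is locally a smooth graph $p=h(t,r)$ over a square centered at $(\hp,\hp)$. Every solution of the first order equation $r'=h(t,r)$ therefore solves \eqref{ode}, and both $t$ and $\hp$ solve this first order equation on some interval $[x_1,\infty)$. Let $r_v$ be its solution with $r_v(x_1)=v\,t(x_1)+(1-v)\hp$. As distinct solutions cannot meet, $r_v$ exists on $[x_1,\infty)$ and obeys the stated bounds. Extend it to $\R$ by \eqref{ode}.
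\end{proof}

\subsection{Restrictions for $r$}
In this subsection let $m_0\geq2$, let $r$ solve \eqref{ode}, and put $d^-=\tfrac12\log\frac{m_0-1}{m_1}$. For $x\leq d^-$ we have
$$a-\sin^2t=b-\cos^2t=(m_0-1)\cos^2t-m_1\sin^2t\geq0.$$
Since $b-1=a-2\sin^2t$, it follows that
\begin{equation}\label{signs}
a>0,\qquad b>0,\qquad \lvert b-1\rvert\leq a\qquad\text{on }(-\infty,d^-].
\end{equation}

\begin{lemma}\label{escape}
If $\lvert r'\rvert>\lvert\sin r\rvert$ at a point $x_0\leq d^-$, then $r$ is strictly monotone and unbounded on $(-\infty,x_0]$.
\end{lemma}

\begin{proof}
On $(-\infty,d^-]$ the function $H=r'^2-\sin^2r$ satisfies, by \eqref{signs},
$$\tfrac12H'=-a\,r'^2+(b-1)\,r'\sin r\cos r\leq-a\,\lvert r'\rvert\,\bigl(\lvert r'\rvert-\lvert\sin r\rvert\bigr).$$
Thus $H'\leq0$ wherever $H>0$. Hence $r'^2\geq H\geq H(x_0)>0$ on $(-\infty,x_0]$.
\end{proof}

\begin{lemma}\label{one}
If $b\cos^2r>1$ at a point $X\leq d^-$, then $r$ has at most one node in $(-\infty,X]$.
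\end{lemma}

\begin{proof}
The function $V=r'^2+b\cos^2r$ satisfies $V'=-2a\,r'^2+b'\cos^2r\leq0$ on $(-\infty,d^-]$. At a node $x_0\leq X$ we thus have $r'(x_0)^2=V(x_0)\geq V(X)>1$. By Lemma~\ref{escape} there is no node to the left of $x_0$.
\end{proof}

\section{The cases $2\leq m_0\leq5$}\label{main}
Let $2\leq m_0\leq5$. The upper bound enters only through the following form of Sturm's oscillation argument.

\begin{lemma}\label{osc}
There are $X_0\in\R$ and $\epsilon,T>0$ such that a solution $r$ of \eqref{ode} has a node in every closed interval $J\subset(-\infty,X_0]$ of length $T$ on which $\lvert r-\hp\rvert<\epsilon$.
\end{lemma}

\begin{proof}
If $\varphi=r-\hp$ has no zero in $J$, then $\theta=\arctan(\varphi'/\varphi)$ satisfies
$$-\theta'=\frac{\varphi'^2+a\,\varphi'\varphi+q\,\varphi^2}{\varphi'^2+\varphi^2}\quad\text{on }J,\qquad\text{where }q=b\,\frac{\sin2\varphi}{2\varphi}.$$
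As $x\to-\infty$ and $\varphi\to0$, the pair $(a,q)$ tends to $(m_0-1,m_0)$. The limiting quadratic form is positive definite because $(m_0-1)^2<4m_0$. So we can fix $X_0$, $\epsilon$ and $c>0$, independently of $r$ and $J$, such that $-\theta'\geq c$ on $J$. For $T=\pi/c$ this contradicts $\lvert\theta\rvert<\hp$.
\end{proof}

\begin{lemma}\label{limit}
A solution of \eqref{ode} with $0<r<\pi$ on $\R$ and finitely many nodes tends to $0$ or to $\pi$ as $x\to-\infty$.
\end{lemma}

\begin{proof}
Replacing $r$ by $\pi-r$ if necessary, we have $0<r<\hp$ on some interval $(-\infty,X]$ with $X\leq d^-$. There $r''>0$ at every critical point, so $r$ has at most one critical point. After decreasing $X$, the function $r$ is monotone on $(-\infty,X]$ and has a limit $L\in[0,\hp]$ at $-\infty$. Lemma~\ref{escape} gives $\lvert r'\rvert\leq1$ on this interval, whence for all $x\leq X$
$$\int_x^Xb\sin r\cos r=r'(X)-r'(x)+\int_x^Xa\,r'\leq2+(m_0-1)\hp.$$
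This forces $\sin L\cos L=0$. Lemma~\ref{osc} excludes $L=\hp$, so $L=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $r_v$ be as in Lemma~\ref{family}. For $0<v\leq1$ let $I_v$ be the largest interval containing $[x_1,\infty)$ on which $0<r_v<\pi$, and let $N(v)\leq\infty$ be the number of nodes of $r_v$ in $I_v$. Since $N(1)=0$, we can define
$$w=\inf\{v\in(0,1]:N(v)\leq k\}.$$
We claim that $r_w$ or $\pi-r_w$ is the required solution.

Fix $k+1$ disjoint closed intervals of length $T$ in $(-\infty,X_0]$. As $v\to0$, we have $r_v\to\hp$ uniformly on compact sets. So for small $v$ these intervals lie in $I_v$, and by Lemma~\ref{osc} each contains a node. Hence $w>0$. By the definition of $w$,
\begin{equation}\label{below}
N(v)\geq k+1\qquad\text{for }0<v<w.
\end{equation}

For $v>0$ the nodes of $r_v$ are simple zeros of $r_v-\hp$ and lie to the left of $x_1$. Continuous dependence therefore gives:
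\begin{itemize}
\item[$(*)$] If $X\in I_w$ is not a node of $r_w$, then for all $v$ near $w$ we have $X\in I_v$, and $r_v$ and $r_w$ have equally many nodes in $[X,\infty)$.
\end{itemize}
In particular $N(w)\leq k$. Otherwise $(*)$ would give $N(v)>k$ for all $v$ near $w$, contrary to the definition of $w$.

Next we show that $I_w=\R$. Suppose that $I_w=(y,\infty)$ with $y\in\R$. Then $r_w(y)\in\{0,\pi\}$ and $r_w'(y)\neq0$. So for a small $\delta>0$ the function $r_w$ has no node in $[y-\delta,y+\delta]$, and $r_w(y-\delta)\notin[0,\pi]$. Both properties persist for $v$ near $w$. Together with $(*)$ for $X=y+\delta$ they give $N(v)=N(w)\leq k$, contradicting \eqref{below}.

By Lemma~\ref{limit}, $r_w$ now tends to $0$ or $\pi$ as $x\to-\infty$, and so $b\cos^2r_w\to m_0>1$. Choose $X\leq d^-$ to the left of all nodes of $r_w$ with $b(X)\cos^2r_w(X)>1$. For $v<w$ near $w$ this inequality also holds for $r_v$. Then \eqref{below}, $(*)$ and Lemma~\ref{one} yield
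$$k+1\leq N(v)\leq N(w)+1.$$
Thus $N(w)=k$. Both $r_w$ and $\pi-r_w$ take values in $(0,\pi)$, have exactly $k$ nodes and tend to $\hp$ as $x\to\infty$, and one of them tends to $0$ as $x\to-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Apply Theorem A to the $(m_1,m_0)$-BVP and reflect the solutions by \eqref{reflect} with $\ell=0$. This gives infinitely many solutions of the $(m_0,m_1)$-BVP with $\lvert\tilde r\rvert<\hp$ on $\R$.
\end{proof}

\begin{remark}
Smoothness of the maps $\psi_r$ of Theorem A across the singular orbits is automatic. Near $t=\hp$ the differential $d\psi_r$ is bounded, because $r_w-\hp$ and $r_w'=h(t,r_w)$ are $O(\hp-t)$. Near the orbit $t=0$, which has codimension $m_0+1\geq3$, it is $O(1/t)$ by Lemma~\ref{escape}. So $\psi_r$ is continuous, has finite energy, and is harmonic off two submanifolds of codimension at least two. It is therefore weakly harmonic, and continuous weakly harmonic maps are smooth \cite{jo}. The maps of Theorem B differ from these only by isometries.
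\end{remark}

\section{Restrictions on the Brouwer degree}\label{degree}
Let $r$ solve the $(m_0,m_1)$-BVP with limit $L=(2\ell+1)\hp$ as $x\to\infty$. By \cite[Theorem 3.4]{pu}, the degree of $\psi_r$ is $2\ell+1$ if $m_0$ and $m_1$ are both even, and $\pm1$ otherwise. It thus suffices to show $\lvert L\rvert<\tfrac{5\pi}{2}$.

\begin{proof}[Proof of Theorem C]
Since $r$ is bounded, Lemma~\ref{escape} gives $\lvert r'\rvert\leq\lvert\sin r\rvert$ on $(-\infty,d^-]$. Being non-constant, $r$ cannot meet $\pi\Z$ on this interval. As $r\to0$ at $-\infty$, we get $\lvert r(d^-)\rvert<\pi$ and $\lvert r'(d^-)\rvert\leq1$. The same argument for the reflection \eqref{reflect} gives $\lvert L-r(d^+)\rvert<\pi$ and $\lvert r'(d^+)\rvert\leq1$, where $d^+=\tfrac12\log\frac{m_0}{m_1-1}$. The remaining interval is short:
$$0<d^+-d^-=\tfrac12\log\frac{m_0m_1}{(m_0-1)(m_1-1)}\leq\log2.$$

The pair $(a,b)$ equals $(\sin^2t,\cos^2t)$ at $d^-$ and $(-\cos^2t,-\sin^2t)$ at $d^+$. By monotonicity $\lvert a\rvert,\lvert b\rvert\leq1$ on $[d^-,d^+]$. Hence $\lvert r''\rvert\leq M+\tfrac12$ there, where $M$ is the maximum of $\lvert r'\rvert$ on $[d^-,d^+]$. Every point of this interval is within $\tfrac12\log2<\tfrac25$ of an endpoint, so $M\leq1+\tfrac25(M+\tfrac12)$, that is, $M\leq2$. Consequently
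\[\lvert L\rvert<\pi+2\log2+\pi<\tfrac{5\pi}{2}.\qedhere\]
\end{proof}

Siffert \cite{si} asks whether the degree is in fact always $\pm1$. We do not settle this question.

\end{document}
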